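\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\vphi{\varphi}
\def\I{{\mathbf I}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Liouville theorems and behavior at isolated singularities for nonlocal
semilinear elliptic systems without variational structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of the system
\[
U(x)=\int_{\R^n}\frac{V(y)^\sigma\,dy}{|x-y|^{n-a}},\qquad
V(x)=\int_{\R^n}\frac{U(y)^\la\,dy}{|x-y|^{n-b}},
\]
whose orders $a$ and $b$ need not be equal. We prove, with no assumption at
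infinity, that there are none when $\la\sigma<P(a)P(b)$. The number $P(a)$ is
explicit, and for $a\ge2$ it lies between the Sobolev exponents of order $a$ in
dimensions $n+2$ and $n$. Combined with an existence theorem, this decides, for
$a,b>2$ and real $\la,\sigma\ge1$, whether a solution exists in all but a
bounded number of dimensions, the bound depending only on $a+b$.

The proof rests on a new inequality: Riesz potentials contract the logarithmic
gradient by the factor $1/P(a)$. The same inequality gives the exact order of
growth at an isolated singularity for the system
$-\Delta u=(|x|^{-\alpha}*v)^\la$, $-\Delta v=(|x|^{-\beta}*u)^\sigma$, in a
range where the corresponding one-sided inequalities have arbitrarily large
solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
U(x)&=\int_{\R^n}\frac{V(y)^\sigma\,dy}{|x-y|^{n-a}}\\
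V(x)&=\int_{\R^n}\frac{U(y)^\la\,dy}{|x-y|^{n-b}}
\end{aligned}
\right.
\qquad\mbox{in }\R^n,\ n\ge3,
\end{equation}
where $a,b\in(0,n)$ and $\la,\sigma>0$. Solutions are always positive and
locally bounded. No symmetry, decay or global bound is assumed. We ask the
following.
\medskip

\noindent{\bf Question 1}. Given the orders $a,b$ and the exponents
$\la,\sigma$, in which dimensions does \eqref{sys} have a solution?
\medskip

When $\la\sigma>1$, the system is invariant under the scaling
$(U,V)\mapsto(s^{\gamma_1}U(s\,\cdot),s^{\gamma_2}V(s\,\cdot))$, where
\begin{equation}\label{gamma}
\gamma_1=\frac{a+\sigma b}{\la\sigma-1},\quad
\gamma_2=\frac{b+\la a}{\la\sigma-1},\quad\mbox{that is,}\quad
\sigma\gamma_2=\gamma_1+a,\quad \la\gamma_1=\gamma_2+b .
\end{equation}

\begin{rmk}\label{rem1}
The Riesz potential of order $a$ of $(1+|x|^2)^{-(n+a)/2}$ is a multiple of
$(1+|x|^2)^{-(n-a)/2}$; see \cite{Lieb}. Hence \eqref{sys} has a solution at the
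{\it conformal point} $\la=\frac{n+b}{n-a}$, $\sigma=\frac{n+a}{n-b}$. A
nonexistence criterion of the form $\la\sigma<P$ is therefore false if
$P>\frac{n+a}{n-a}\cdot\frac{n+b}{n-b}$.
\end{rmk}

One reason to study \eqref{sys} is that it governs the singularities of the
system
\begin{equation}\label{pde}
\left\{
\begin{aligned}
\kappa\left(\frac1{|x|^\alpha}*v\right)^\la&\le-\Delta u\le
\left(\frac1{|x|^\alpha}*v\right)^\la\\
\kappa\left(\frac1{|x|^\beta}*u\right)^\sigma&\le-\Delta v\le
\left(\frac1{|x|^\beta}*u\right)^\sigma
\end{aligned}
\right.
\qquad\mbox{in }B_2(0)\setminus\{0\},
\end{equation}
where $\alpha,\beta\in(2,n)$ and $\kappa\in[0,1]$. The corresponding orders are
\begin{equation}\label{orders}
a=n+2-\alpha,\qquad b=n+2-\beta .
\end{equation}
Ghergu and Taliaferro \cite{GT} treated the case $\kappa=0$. They found optimal
pointwise bounds at the origin below a critical curve. Above that curve they
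constructed solutions that exceed any prescribed growth rate
\cite[Theorem 2.7]{GT}. The region above the curve (their region $D$, together
with its image under exchange of the two equations) is
\begin{equation}\label{D}
D=\{(\la,\sigma):\ \la\sigma>1,\ \gamma_1<n-a,\ \gamma_2<n-b\}.
\end{equation}
They name two further aims: the behavior at the origin for the equations
($\kappa=1$), and the nonexistence of entire solutions. Their results give no
information on either in $D$. For a single local equation, two-sided
inequalities like \eqref{pde} were studied by Taliaferro \cite{Tal}.
\medskip

\noindent{\bf Question 2}. If $\kappa>0$, do solutions of \eqref{pde} obey
pointwise bounds at the origin, in particular for $(\la,\sigma)\in D$? What is
their order of growth?
\medskip

A second reason is the Lane--Emden conjecture. For $a=b$ it states that
\eqref{sys} has no solution if
$\frac1{\la+1}+\frac1{\sigma+1}>\frac{n-a}{n}$. The scalar case with $a=2$ is
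the theorem of Gidas and Spruck \cite{GS}. For the system with $a=2$, the
conjecture was proved in low dimensions in \cite{PQS,Sou}, and in all dimensions
in the recent preprint \cite{OAI}. Fractional and polyharmonic versions followed
in \cite{MW,LLZ,Le}. The proofs for systems rest on identities of Pohozaev type,
which require the same kernel in both equations.

For $a\ne b$ the system is not variational and there is no such identity. To our
knowledge, two methods have been available when nothing is assumed at infinity.
\begin{itemize}
\item Test function arguments (see \cite{CDM,LM}) apply equally to
supersolutions. They cannot enter $D$, where supersolutions exist.
\item Moving planes and moving spheres (see \cite{CLO,Li,DQ}) need each equation
separately to be at most critical. This confines them to the rectangle
$\la\le\frac{n+b}{n-a}$, $\sigma\le\frac{n+a}{n-b}$.
\end{itemize}
For example, let $\la=1+\ep$ and $\sigma=1+3\ep$ with $\ep$ small. The two
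methods exclude solutions up to dimensions of about $(a+b)/(4\ep)$ and
$(a+b)/(3\ep)$ respectively. We shall see that, for $a,b>2$, the threshold is
$(a+b)/(2\ep)+{\mathcal O}(1)$.

Our method uses neither a variational structure nor a reflection of the whole
system. We estimate the effect of one Riesz potential on
$\sup|\nabla\log f|$. Raising $f$ to a real power multiplies this quantity by
that power. So an excess in one equation can be paid for in the other, and only
the product $\la\sigma$ matters.

\section{Statement of the main results}

For $a\in(0,n)$, let $P(a)$ be the largest of the numbers
\begin{equation}\label{P}
1,\qquad \frac{n+a-1}{n-a}\quad(\mbox{if }a>1),\qquad
\frac{n+a+m}{n-a+m}\quad(\mbox{if }a<n-2),
\end{equation}
where $m$ is the positive root of
\begin{equation}\label{m}
(n-a-2)m^2-2m=n+a .
\end{equation}
Note that $m>1$, and that $m\to1$ as $n\to\infty$ with $a$ fixed. The second
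number in \eqref{P} is at least $\frac{n+2+a}{n+2-a}$ when $5a\ge n+2$, and the
third is when $5a\le3n-12$. Hence
\begin{equation}\label{Pbounds}
\frac{n+2+a}{n+2-a}\le P(a)<\frac{n+a}{n-a}
\qquad\mbox{if }a\ge2\mbox{ or }n\ge7 .
\end{equation}
For $\kappa\in(0,1]$ we define $P_\kappa(a)$ by $P_1(a)=P(a)$ and
\begin{equation}\label{Pkappa}
\frac1{P_\kappa(a)}=\frac1{2\kappa}\left(\frac{1+\kappa}{P(a)}
+(1-\kappa)\frac{n-a}{a-1}\right)\qquad\mbox{if }\kappa<1\mbox{ and }a>1 .
\end{equation}

\subsection{Results for system \eqref{sys}}

Our main result is the following Liouville theorem.

\begin{theorem}\label{liouville}
Suppose $a,b\in(0,n)$, $\la,\sigma>0$ and
\[
\la\sigma<P(a)P(b).
\]
Then \eqref{sys} has no solution. In particular, if $a,b\ge2$ or $n\ge7$, there
is no solution when
\[
\la\sigma<\frac{n+2+a}{n+2-a}\cdot\frac{n+2+b}{n+2-b}.
\]
\end{theorem}

By Remark \ref{rem1}, the last statement is false if $n+2$ is replaced by any
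number less than $n$. The next theorem provides solutions away from the
conformal point.

\begin{theorem}\label{existence}
Suppose $a,b\in(2,n)$, $\la\sigma>1$,
\[
\gamma_1\le\frac{n-a}2\quad\mbox{and}\quad\gamma_2\le\frac{n-b}2 .
\]
Then \eqref{sys} has a bounded radial solution.
\end{theorem}

Together, the two theorems answer Question 1 up to a bounded error.

\begin{corollary}\label{dimension}
Suppose $a,b\in(2,n)$ and $\la\sigma>1$. Let $n_1=a+2\gamma_1$ and
$n_2=b+2\gamma_2$.
\begin{enumerate}
\item[(i)] If $n<\min\{n_1,n_2\}-2$, then \eqref{sys} has no solution.
\item[(ii)] If $n\ge\max\{n_1,n_2\}$, then \eqref{sys} has a solution.
\item[(iii)] If $\la,\sigma\ge1$, then $|n_1-n_2|\le a+b$, and both $n_1$ and
$n_2$ differ from $\frac{2(a+b)}{\la\sigma-1}$ by at most $2(a+b)$.
\end{enumerate}
\end{corollary}

Theorem \ref{liouville} is a special case of a gradient estimate that allows any
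number of equations, exponents of either sign, and measurable coefficients.
Consider, in an open set $\Omega\subset\R^n$, the system
\begin{equation}\label{general}
u_i(x)=\int_\Omega\frac{c_i(y)\prod_{j=1}^Nu_j(y)^{p_{ij}}}{|x-y|^{n-a_i}}\,dy
+h_i(x),\qquad i=1,\dots,N .
\end{equation}
Here $a_i\in(0,n)$, $p_{ij}\in\R$, and $\kappa M_i\le c_i\le M_i$ for some
constants $M_i>0$ and $\kappa\in(0,1]$. We require $\kappa=1$ unless every
$a_i>1$.

\begin{theorem}\label{gradient}
Suppose the matrix $\big(|p_{ij}|/P_\kappa(a_i)\big)$ has spectral radius less
than $1$.
\begin{enumerate}
\item[(i)] Let $\Omega\ne\R^n$ and $d(x)={\rm dist}(x,\partial\Omega)$. Let
$u_i\in C^1(\Omega)$ be positive solutions of \eqref{general}, where
$h_i\in C^1(\Omega)$ satisfy $h_i\ge0$ and $|\nabla h_i|\le Au_i/d$. Then
\[
|\nabla u_i|\le\frac{C}{d}\,u_i\quad\mbox{in }\Omega,
\]
where $C$ depends only on $n$, $\kappa$, $A$, the $a_i$ and the $p_{ij}$.
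\item[(ii)] If $\Omega=\R^n$ and the $h_i$ are nonnegative constants, then
\eqref{general} has no positive locally bounded solution.
\end{enumerate}
\end{theorem}

\begin{rmk}
The Choquard equation $-\Delta u=(|x|^{a-n}*u^p)\,u^q$ in $\R^n$ is variational
when $q=p-1$, but not in general. By the Riesz representation of positive
superharmonic functions, it is of the form \eqref{general} for the pair
$(u,\,|x|^{a-n}*u^p)$. So it has no positive classical solution with locally
bounded convolution term if $|q|+|p|/P(a)<P(2)$.
\end{rmk}

\subsection{Results for system \eqref{pde}}

A {\it solution} of \eqref{pde} is a pair of positive measurable functions $u,v$
on $\R^n$ that are $C^2$ in $B_2(0)\setminus\{0\}$, satisfy \eqref{pde}, and for
which $(1+|x|)^{-\beta}u$ and $(1+|x|)^{-\alpha}v$ are integrable. This includes
the class $C^2(\R^n\setminus\{0\})\cap L^1(\R^n)$ used in \cite{GT}. With $a,b$
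as in \eqref{orders}, we assume
\begin{equation}\label{hyp}
\alpha,\beta\in(2,n),\quad\la,\sigma>0,\quad\kappa\in(0,1],\quad
\la\sigma<P_\kappa(a)P_\kappa(b).
\end{equation}
If $\la\sigma<P(a)P(b)$, the last condition holds for $\kappa=1$ and for an
explicit interval of $\kappa<1$. Since $P(a)>\frac n{n-a}$ and
$P(b)>\frac n{n-b}$, the region $\la\sigma<P(a)P(b)$ meets $D$ for all
$n,\alpha,\beta$.

First, solutions are never larger than the fundamental solution.

\begin{theorem}\label{harmonic}
Suppose \eqref{hyp} holds and $u,v$ is a solution of \eqref{pde}. Then
\[
u(x)={\mathcal O}(|x|^{2-n})\quad\mbox{and}\quad
v(x)={\mathcal O}(|x|^{2-n})\quad\mbox{as }x\to0 .
\]
\end{theorem}

In $D$, where no bound at all holds for $\kappa=0$, the order of growth is
determined exactly.

\begin{theorem}\label{exact}
Suppose \eqref{hyp} holds, $(\la,\sigma)\in D$, and $u,v$ is a solution of
\eqref{pde}. Then either $u$ and $v$ extend to $C^1$ functions near the origin,
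or there is $C>0$ such that
\begin{equation}\label{twosided}
\frac1C\le|x|^{\la\gamma_1-2}u(x)\le C\quad\mbox{and}\quad
\frac1C\le|x|^{\sigma\gamma_2-2}v(x)\le C\quad\mbox{for }0<|x|<1 .
\end{equation}
The second alternative occurs for all such parameters.
\end{theorem}

The key tool is Proposition \ref{key}. It plays the part that the Bochner formula
plays in the gradient estimate of Cheng and Yau \cite{CY}. For the scalar
equation $-\Delta u=u^p$, that local method is known to reach
$p<\frac{n+3}{n-1}$, the Sobolev exponent of dimension $n+1$ \cite{HWW}. For
gradient estimates for the local Lane--Emden system, see \cite{LLW}. Lemma
\ref{ray} is an averaged form of the moving sphere inequality, whose connection
with bounds on $\nabla\log u$ is known from \cite{LL}. The proof of Theorem
\ref{existence} follows the familiar alternative between a solution in a ball
and an entire solution; see \cite{SZ}.

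We do not obtain the exact critical curve for $a\ne b$. A bounded number of
dimensions remains undecided in Corollary \ref{dimension} when
$\la,\sigma\ge1$, and the gap can be large when one exponent is well below $1$.
For $a=b$, Theorem \ref{liouville} is weaker than the conjectured statement
proved in \cite{OAI,MW,LLZ,Le} for the orders treated there. We also leave open
whether the quantities in \eqref{twosided} have limits when $\kappa=1$.

Section \ref{prelim} contains Proposition \ref{key} and some auxiliary
estimates. The theorems are proved in Sections
\ref{sec-liouville}--\ref{sec-sing}.

\section{Preliminary results}\label{prelim}

\subsection{The logarithmic gradient of a Riesz potential}

Throughout this subsection $a\in(0,n)$, $k=n-a$, and
\[
\I_af(x)=\int_{\R^n}\frac{f(y)\,dy}{|x-y|^{k}} .
\]

\begin{prop}\label{key}
Let $\kappa\in(0,1]$, with $\kappa=1$ if $a\le1$, and let $c$ be measurable with
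$\kappa\le c\le1$. Let $f\ge0$ be measurable with $\I_af(x)<\infty$. Suppose $f$
is positive and $C^1$ in $\overline{B_R(x)}$, and $|\nabla f|\le Lf$ there. Then
$w=\I_a(cf)$ satisfies
\begin{equation}\label{keyest}
|\nabla w(x)|\le\left(\frac L{P_\kappa(a)}+\frac CR\right)w(x),
\qquad C=C(n,a,\kappa).
\end{equation}
\end{prop}

The function in Remark \ref{rem1} shows that $P(a)$ cannot be replaced by a
number larger than $\frac{n+a}{n-a}$. The two nontrivial entries of \eqref{P}
come from the next two lemmas.

\begin{lemma}\label{ray}
Let $a>1$ and $\ell=(n+a-1)/2$. There is $T=T(n,a)>1$ with the following
property. If $f\ge0$, $\I_af(0)<\infty$, and $f$ is positive and $C^1$ with
$|\nabla f|\le\ell f$ in $\overline{B_{T+1}(0)}$, then
\[
|\nabla\I_af(0)|\le\frac k2\,\I_af(0).
\]
\end{lemma}

\begin{proof}
We first choose $T$. With $\tau=\frac{r-1}{r+1}$ we have
\[
\frac d{dr}\left(\frac{r^{\ell+1/2}e^{-\ell r}}{1+r}\right)
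=r^{\ell-1/2}e^{-\ell r}\left(\frac{\tau^2}4-\Big(\ell+\frac14\Big)\tau\right).
\]
Integration over $(0,\infty)$ gives
$\int_0^\infty\tau\,r^{\ell-1/2}e^{-\ell r}dr>0$. Fix $T>1$ such that
\begin{equation}\label{T}
\int_0^T\frac{r-1}{r+1}\,r^{\ell-1/2}e^{-\ell r}\,dr>0 .
\end{equation}

Let $\nu$ be a unit vector. Since $k+1<n$, we may differentiate under the
integral sign to get
\[
\frac k2\,\I_af(0)-\nu\cdot\nabla\I_af(0)
=\frac k2\int_{\R^n}\frac{|y-\nu|^2-1}{|y|^{k+2}}\,f(y)\,dy ,
\]
and the integral converges absolutely. Write $y=\nu+r\omega$ with $|\omega|=1$.
We show that each ray with $\omega\ne-\nu$ gives a nonnegative contribution.

The part $r>T$ is nonnegative. On $(0,T)$ the function
$e^{\ell r}f(\nu+r\omega)$ is nondecreasing in $r$, so
\[
(r^2-1)f(\nu+r\omega)\ge(r^2-1)e^{\ell(1-r)}f(\nu+\omega).
\]
It therefore suffices to show that
\[
J:=\int_0^T\frac{(r^2-1)\,r^{n-1}e^{-\ell r}}
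{(1+r^2+2r\,\omega\cdot\nu)^{1+k/2}}\,dr\ge0 .
\]
Put $r=e^t$ and note that $n-k/2=\ell+1/2$. Then
\[
J=2^{-k/2}\int_0^\infty W(t)\tanh(t/2)\,\big(G(t)-G(-t)\big)\,dt,
\]
where
\[
W(t)=\frac{\cosh t+1}{(\cosh t+\omega\cdot\nu)^{1+k/2}},\qquad
G(t)=\exp\Big(\big(\ell+\tfrac12\big)t-\ell e^t\Big){\mathbf 1}_{\{t<\log T\}} .
\]
The function $W$ is positive and decreasing on $(0,\infty)$. For $0<t<\log T$
the difference $G(t)-G(-t)$ has the sign of the concave function
$(2\ell+1)t-2\ell\sinh t$, and for $t>\log T$ it is negative. Hence there is
$t_0>0$ such that it is nonnegative on $(0,t_0)$ and nonpositive on
$(t_0,\infty)$. It follows that
\[
2^{k/2}J\ge W(t_0)\int_0^\infty\tanh(t/2)\big(G(t)-G(-t)\big)\,dt .
\]
The last integral equals the one in \eqref{T}.
\end{proof}

Lemma \ref{ray} loses too much when $n$ is large compared with $a$. In that case
we integrate by parts along a vector field. For a unit vector $\nu$ and a smooth
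vector field $X$ with $X(0)=\nu$, set
\[
\D X=|y|^k\dv\big(|y|^{-k}(X-\nu)\big)
=\dv X-k\,\frac{(X-\nu)\cdot y}{|y|^2}.
\]
This function is bounded near $0$. If $F\in C_c^1(\R^n)$, then
\begin{equation}\label{parts}
\nu\cdot\nabla\I_aF(0)=\int_{\R^n}\frac{\nu\cdot\nabla F}{|y|^k}\,dy
=\int_{\R^n}\frac{X\cdot\nabla F+F\,\D X}{|y|^k}\,dy ,
\end{equation}
because the boundary term on $|y|=\ep$ is ${\mathcal O}(\ep^{n-k})$.

\begin{lemma}\label{field}
Let $a<n-2$, let $m$ be given by \eqref{m}, and put $\Lambda=n+a+m$. For each
unit vector $\nu$ there is a smooth vector field $X$ on $\R^n$ such that
\[
X(0)=\nu,\qquad|X|\le2,\qquad\Lambda|X|+\D X\le n-a+m .
\]
\end{lemma}

\begin{proof}
Write $t=y\cdot\nu$ and $s=|y|^2$, and define
\[
Y=(1-s)\nu-2(1-t)y,\qquad\vphi=\frac1{1+m^2s},\qquad\psi=1-\vphi,\qquad
X=\vphi Y .
\]
A direct computation gives
\[
|Y|=1-2t+s,\qquad\dv Y=-2n(1-t),\qquad Y\cdot y=(1+s)t-2s .
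\]
Since $m>1$, we have $|X|\le(1+\sqrt s)^2/(1+s)\le2$. Using
$\nabla\vphi=-2m^2\vphi^2y$ and $m^2s\vphi=\psi$, we find
\begin{align*}
|X|&=1-(1-m^{-2})\psi-2t\vphi,\\
\dv X&=-2n(1-t)\vphi+4\vphi\psi-2t\vphi\big(m^2-(m^2-1)\psi\big),\\
\frac{(X-\nu)\cdot y}{s}&=(t-2)\vphi-m^2t\vphi .
\end{align*}
Equation \eqref{m} reads $(k-2)m^2=\Lambda+m$. Therefore
\[
n+a+(k-2)m^2=2\Lambda,\qquad\Lambda(1-m^{-2})=2a+2+m+m^{-1}.
\]
The first relation gives
\[
\D X=-2a\vphi+4\vphi\psi+2\Lambda t\vphi+2(m^2-1)t\vphi\psi .
\]
The second, with $4\vphi-2=2(\vphi-\psi)$, then gives
\[
\Lambda|X|+\D X=\Lambda-2a
+\psi\Big[2(\vphi-\psi)+2(m^2-1)t\vphi-m-m^{-1}\Big].
\]
Now $|t|\vphi\le\sqrt s\,\vphi=\sqrt{\vphi\psi}/m$ and
$(\vphi-\psi)^2+4\vphi\psi=1$. By the Cauchy--Schwarz inequality,
\[
2(\vphi-\psi)+2(m^2-1)t\vphi\le\sqrt{4+(m-m^{-1})^2}=m+m^{-1}.
\]
So the bracket is nonpositive. Finally, $\Lambda-2a=n-a+m$.
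\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may take $x=0$ and $L>0$. Let $\chi\in C_c^\infty(B_R(0))$ satisfy
$0\le\chi\le1$, $|\nabla\chi|\le4/R$, and $\chi=1$ on $B_{R/2}(0)$.
\medskip

\noindent{\bf Case I}. Suppose $\kappa=1$. We prove \eqref{keyest} with each of
the numbers in \eqref{P} in place of $P(a)$.

Let $a>1$, and put $L'=L+(T+1)\ell/R$ and $\rho=\ell/L'$. Then $(T+1)\rho\le R$,
so Lemma \ref{ray} applies to $f(\rho\,\cdot)$. It gives
\[
|\nabla w(0)|\le\frac{k}{2\rho}\,w(0)=\frac{n-a}{n+a-1}\,L'\,w(0).
\]

For the other two numbers, suppose $X$ is a smooth field with $X(0)=\nu$,
$|X|\le2$ and $L|X|+\D X\le\theta L$, where $\theta>0$. By \eqref{parts} with
$F=\chi f$,
\[
\nu\cdot\nabla\I_a(\chi f)(0)\le\Big(\theta L+\frac8R\Big)w(0).
\]
Also $|\nabla\I_a((1-\chi)f)(0)|\le\frac{2k}Rw(0)$. Hence
$\nu\cdot\nabla w(0)\le(\theta L+C/R)w(0)$. The constant field $X=\nu$ gives
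$\theta=1$. If $a<n-2$, the field of Lemma \ref{field} evaluated at $Ly/\Lambda$
gives $\theta=\frac{n-a+m}{n+a+m}$.
\medskip

\noindent{\bf Case II}. Suppose $\kappa<1$, so that $a>1$. Since
$\dv(|y|^{-k-1}y)=(a-1)|y|^{-k-1}$,
\[
(a-1)\int_{\R^n}\frac{\chi f}{|y|^{k+1}}\,dy
=-\int_{\R^n}\frac{y\cdot\nabla(\chi f)}{|y|^{k+1}}\,dy
\le\Big(L+\frac4R\Big)\I_af(0).
\]
The same integral with $1-\chi$ in place of $\chi$ is at most
$\frac2R\I_af(0)$. Because $|c-\frac{1+\kappa}2|\le\frac{1-\kappa}2$,
\[
|\nabla w(0)|\le\frac{1+\kappa}2\,|\nabla\I_af(0)|
+\frac{1-\kappa}2\,k\int_{\R^n}\frac{f(y)\,dy}{|y|^{k+1}} .
\]
Now \eqref{keyest} follows from Case I, \eqref{Pkappa}, and
$\I_af\le w/\kappa$.
\end{proof}

\subsection{Further estimates}

We shall often use the formula \cite[p.~118]{Stein}
\begin{equation}\label{conv}
\int_{\R^n}\frac{dy}{|x-y|^{n-a}|y|^{s}}=C(n,a,s)\,|x|^{a-s},
\qquad0<a<s<n .
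\end{equation}
If $(\la,\sigma)\in D$, then \eqref{gamma} gives
\begin{equation}\label{range}
a<\sigma\gamma_2<n\quad\mbox{and}\quad b<\la\gamma_1<n .
\end{equation}

\begin{lemma}\label{removable}
Let $(\la,\sigma)\in D$ and $M>0$. There is $\ep=\ep(n,a,b,\la,\sigma,M)>0$ with
the following property. Suppose $r,C_0>0$ and, for $0<|x|<r$, the nonnegative
functions $U,V$ satisfy $U(x)\le\ep|x|^{-\gamma_1}$ and
\[
U(x)\le M\int_{|y|<r}\frac{V^\sigma\,dy}{|x-y|^{n-a}}+C_0,\qquad
V(x)\le M\int_{|y|<r}\frac{U^\la\,dy}{|x-y|^{n-b}}+C_0 .
\]
Then $U$ and $V$ are bounded.
\end{lemma}

\begin{proof}
Fix $\mu\in(0,\gamma_1)$ with $\la(\gamma_1-\mu)<b$. By \eqref{gamma},
$\mu/\sigma<\gamma_2$. For $\tau>0$ let
\[
S=\sup_{0<|x|<r}\frac{|x|^{\gamma_1}U(x)}{(|x|+\tau)^\mu}<\infty .
\]
Below, $C$ depends only on $n,a,b,\la,\sigma,M$, and $C'$ is independent of
$\tau$. Since $\la>1/\sigma$,
\[
U(y)^\la\le\ep^{\la-1/\sigma}S^{1/\sigma}(|y|+\tau)^{\mu/\sigma}
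|y|^{-\la\gamma_1}.
\]
For $\vartheta>0$, $(|y|+\tau)^\vartheta$ is comparable to
$|y|^\vartheta+\tau^\vartheta$. So \eqref{conv} and \eqref{range} give
successively
\begin{align*}
V(x)&\le\big(C\ep^{\la-1/\sigma}S^{1/\sigma}+C'\big)
(|x|+\tau)^{\mu/\sigma}|x|^{-\gamma_2},\\
U(x)&\le\big(C\ep^{\la\sigma-1}S+C'\big)(|x|+\tau)^{\mu}|x|^{-\gamma_1}.
\end{align*}
Choose $\ep$ with $C\ep^{\la\sigma-1}\le1/2$. Then $S\le2C'$, and letting
$\tau\to0$ we get $U\le2C'|x|^{\mu-\gamma_1}$. Since $\la(\gamma_1-\mu)<b$, the
function $V$ is bounded, and hence so is $U$.
\end{proof}

The next lemma reduces \eqref{pde} to \eqref{general}. It uses the theorem of
Brezis and Lions \cite{BL}: if $v$ is $C^2$, nonnegative and superharmonic in
$B_2(0)\setminus\{0\}$, then $\Delta v\in L^1(B_1(0))$ and
\begin{equation}\label{BL}
v(x)=m_v|x|^{2-n}+\omega_n\int_{|y|<1}\frac{-\Delta v(y)}{|x-y|^{n-2}}\,dy+h(x),
\qquad0<|x|<1 .
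\end{equation}
Here $m_v\ge0$, $\omega_n>0$ depends only on $n$, and $h$ is bounded and harmonic
in $B_1(0)$.

\begin{lemma}\label{reduce}
Let $\alpha,\beta\in(2,n)$ and $\kappa\in(0,1]$, and let $u,v$ be a solution of
\eqref{pde}. Put $U=|x|^{-\alpha}*v$ and $V=|x|^{-\beta}*u$. There is
$r\in(0,1/2)$ such that, in $\Omega=B_r(0)\setminus\{0\}$,
\begin{equation}\label{local}
U(x)=\int_\Omega\frac{c_1V^\sigma\,dy}{|x-y|^{n-a}}+h_1(x),\qquad
V(x)=\int_\Omega\frac{c_2U^\la\,dy}{|x-y|^{n-b}}+h_2(x),
\end{equation}
where $U,V,c_i,h_i$ satisfy the hypotheses of Theorem \ref{gradient}(i), with
$M_1,M_2$ depending only on $n,\alpha,\beta$. Moreover, $h_1$ is bounded if
$m_v=0$, and $h_1\ge c|x|^{a-n}$ near $0$ for some $c>0$ if $m_v>0$. The same
holds for $h_2$, with $m_u$ and $b$.
\end{lemma}

\begin{proof}
We treat $U$. Splitting $v$ with a cutoff function shows that
$U\in C^1(B_2(0)\setminus\{0\})$. Also
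\begin{equation}\label{Ulow}
U\ge2^{-\alpha}\int_{|y|<1}v\,dy>0\quad\mbox{in }B_1(0).
\end{equation}
Let $g=-\Delta v$. Extend $h$ to $\R^n$ so that \eqref{BL} holds almost
everywhere. Since $\alpha>2$, the function $(1+|x|)^{-\alpha}h$ is integrable.
As $h$ is smooth in $B_1(0)$, so is $H=|x|^{-\alpha}*h$. By \eqref{conv} and
Tonelli's theorem, for $|x|<1$,
\begin{equation}\label{Urep}
U(x)=m'|x|^{a-n}+M_1\int_{|y|<1}\frac{g(y)\,dy}{|x-y|^{n-a}}+H(x).
\end{equation}
Here $m'$ is a positive multiple of $m_v$, and both sides may be infinite at
$x=0$. For $s\in(0,1/2)$ let
\[
H_s(x)=m'|x|^{a-n}+M_1\int_{s<|y|<1}\frac{g(y)\,dy}{|x-y|^{n-a}}+H(x).
\]
If $m'>0$, then $H_s>0$ near $0$. If $m'=0$, then $H_s$ is continuous at $0$,
and $H_s(0)\to U(0)\in(0,\infty]$ as $s\to0$. In both cases there are $s$ and
$r\le s$ such that $H_s>0$ in $\Omega=B_r(0)\setminus\{0\}$. We take $r$ small
enough to work for $V$ as well.

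Set $h_1=H_r\ge H_s>0$ and $c_1=M_1g/V^\sigma\in[\kappa M_1,M_1]$. Then the first
equation in \eqref{local} holds. For $x\in\Omega$,
\[
|\nabla h_1|\le\frac{n-a}{d}\,(h_1-H)+|\nabla H|\le\frac Ad\,U ,
\]
by \eqref{Ulow}, because $h_1\le U$ and $H,\nabla H$ are bounded in $\Omega$. The
last assertions follow from the formula for $H_r$.
\end{proof}

Finally, we describe the Riesz kernel on radial functions. If $f$ is radial and
$k=n-a$, then
\begin{equation}\label{emden}
r^{k/2}\,\I_af(r)=\int_0^\infty q_a\Big(\log\frac rs\Big)s^{(n+a)/2}f(s)\,\frac{ds}s,
\quad q_a(t)=\int_{S^{n-1}}\frac{d\omega}{(2\cosh t-2\omega_1)^{k/2}} .
\end{equation}

\begin{lemma}\label{kernel}
Let $a\in(2,n)$ and $0\le\delta<k/2$. There is $\eta\ge0$, with $\eta>0$ if
$\delta>0$, such that every nonempty set $\{t:e^{-\delta t}q_a(t)>z\}$, $z>0$, is
a bounded interval whose midpoint is at most $-\eta$.
\end{lemma}

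\begin{proof}
The function $q_a$ is even and comparable to $e^{-k|t|/2}$. By Pizzetti's
formula, the mean of $|x|^{-k}$ over a sphere of radius $s<1$ centered at a unit
vector is ${}_2F_1(\frac k2,1-\frac a2;\frac n2;s^2)$. Euler's integral for this
function gives the classical factorization
\[
q_a(t)=C\int_{\R}B(s)B(s+t)\,ds,\qquad
B(s)=e^{-ks/2}(1-e^{-2s})^{a/2-1}{\mathbf 1}_{\{s>0\}} .
\]
Since $a>2$, the function $B$ is log-concave, bounded, and in $W^{1,1}(\R)$.
Hence $q_a$ is $C^1$, and it is log-concave by Pr\'ekopa's theorem \cite{Pre}.
Thus $\Phi=(\log q_a)'$ is odd, continuous, nonincreasing and bounded. In
particular $\Phi$ is uniformly continuous.

Each of the sets in question is therefore a bounded interval $(t_0-l,t_0+l)$,
and it is symmetric about $0$ if $\delta=0$. In general, equality of the values
at the two endpoints gives
\[
\frac1{2l}\int_{-l}^l\Phi(t_0+s)\,ds=\delta .
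\]
The left side is nonincreasing in $t_0$ and vanishes at $t_0=0$. It tends to $0$
as $t_0\to0$, uniformly in $l$. This proves the claim for $\delta>0$.
\end{proof}

\section{Proof of Theorems \ref{liouville} and \ref{gradient}}
\label{sec-liouville}

\begin{proof}[Proof of Theorem \ref{gradient}]
(i) Let $Q=(|p_{ij}|/P_\kappa(a_i))$, and choose $\theta<1$ larger than its
spectral radius. The vector $\xi=\sum_{l\ge0}\theta^{-l}Q^l(1,\dots,1)^T$
satisfies $\xi_i\ge1$ and $(Q\xi)_i\le\theta\xi_i$. Define
\[
\Gamma(x)=\max_i\frac{|\nabla u_i(x)|}{\xi_i\,u_i(x)} .
\]
Let $R<d(x)$ and $f_i={\mathbf 1}_\Omega\prod_ju_j^{p_{ij}}$. In
$\overline{B_R(x)}$ we have
\[
|\nabla f_i|\le\Big(\sum_j|p_{ij}|\xi_j\Big)\Big(\sup_{B_R(x)}\Gamma\Big)f_i .
\]
Apply Proposition \ref{key} to $u_i-h_i$, which is at most $u_i$, and use the
bound on $\nabla h_i$. This gives
\begin{equation}\label{contract}
\Gamma(x)\le\theta\sup_{B_R(x)}\Gamma+\frac CR .
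\end{equation}

Fix $x_0\in\Omega$ and let $r=d(x_0)/2$. Put $\delta(x)=r-|x-x_0|$ and
$S=\sup_{B_r(x_0)}\delta\,\Gamma$, which is finite. For $x\in B_r(x_0)$ take
$R=\frac{1-\theta}2\delta(x)$. Then $\delta\ge\frac{1+\theta}2\delta(x)$ in
$B_R(x)$, and \eqref{contract} yields
\[
S\le\frac{2\theta}{1+\theta}\,S+\frac{2C}{1-\theta}.
\]
Hence $S\le C$, and so $\Gamma(x_0)\le C/d(x_0)$.
\medskip

(ii) Suppose there is a solution. Each $u_i$ dominates the potential of a
positive function, so it is locally bounded below by a positive constant. The
integrands $c_if_i$ are therefore locally bounded.

If $a_i>1$, this gives $u_i\in C^1$. If some $a_i\le1$, then the $c_i$ are
constant. In that case we use the fact that a Riesz potential of order $a$ gains
$a$ derivatives in local H\"older spaces of noninteger order \cite{Sil}. After
finitely many steps, every $u_i$ is $C^1$.

Now apply (i) in $\Omega=B_r(0)$, adding the integral over
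$\R^n\setminus\Omega$ to $h_i$. The new $h_i$ is nonnegative and satisfies
$|\nabla h_i|\le nu_i/d$. Letting $r\to\infty$, we find that every $u_i$ is
constant. But then the integrals in \eqref{general} diverge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
For \eqref{sys}, the matrix in Theorem \ref{gradient} has zero diagonal and
off-diagonal entries $\sigma/P(a)$ and $\la/P(b)$. Its spectral radius is less
than $1$ exactly when $\la\sigma<P(a)P(b)$. The last statement follows from
\eqref{Pbounds}.
\end{proof}

\section{Proof of Theorem \ref{existence} and Corollary \ref{dimension}}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\delta_1=\frac{n-a}2-\gamma_1$ and $\delta_2=\frac{n-b}2-\gamma_2$. If both
vanish, then $(\la,\sigma)$ is the conformal point and Remark \ref{rem1} applies.
So assume $\delta_1+\delta_2>0$. Write $B_R=B_R(0)$.
\medskip

\noindent{\bf Step 1:} There are no bounded positive radial functions with
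\begin{equation}\label{ball}
U=\I_a({\mathbf 1}_{B_R}V^\sigma),\qquad V=\I_b({\mathbf 1}_{B_R}U^\la).
\end{equation}

Suppose there are. By scaling we may take $R=1$. Put
\[
\tilde U(t)=e^{\gamma_1t}U(e^t),\quad\tilde V(t)=e^{\gamma_2t}V(e^t),\quad
F={\mathbf 1}_{\{t<0\}}\tilde V^\sigma,\quad
G={\mathbf 1}_{\{t<0\}}\tilde U^\la .
\]
By \eqref{emden} and \eqref{gamma},
\[
\tilde U=(e^{-\delta_1t}q_a)*F,\qquad\tilde V=(e^{-\delta_2t}q_b)*G .
\]
For $\mu\in\R$, let ${\mathcal C}_\mu$ be the set of bounded measurable
$\phi\ge0$ such that
\[
\phi(\mu'+s)\le\phi(\mu'-s)\quad\mbox{for all }\mu'\ge\mu\mbox{ and }s\ge0 .
\]
This set increases with $\mu$. It is preserved by sums, by positive powers, and
by multiplication by ${\mathbf 1}_{\{t<0\}}$.

Let $\phi\in{\mathcal C}_\mu$, and let $\phi_1$ be its convolution with the
indicator function of $(t_0-l,t_0+l)$. For $\mu'\ge\mu$ and $s\ge0$,
\[
\phi_1(\mu'+t_0+s)-\phi_1(\mu'+t_0-s)
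=\int_{|s-l|}^{s+l}\big(\phi(\mu'+z)-\phi(\mu'-z)\big)\,dz\le0 .
\]
Thus $\phi_1\in{\mathcal C}_{\mu+t_0}$. By Lemma \ref{kernel} and the layer cake
formula, convolution with $e^{-\delta_1t}q_a$ maps ${\mathcal C}_\mu$ into
${\mathcal C}_{\mu-\eta_1}$. Likewise, convolution with $e^{-\delta_2t}q_b$ maps
it into ${\mathcal C}_{\mu-\eta_2}$, and $\eta_1+\eta_2>0$.

So $F\in{\mathcal C}_\mu$ implies $F\in{\mathcal C}_{\mu-\eta_1-\eta_2}$. Since
$F\in{\mathcal C}_0$, it belongs to every ${\mathcal C}_\mu$, and so it is
nonincreasing. But $F(t)\to0$ as $t\to-\infty$. Hence $F=0$, a contradiction.
\medskip

\noindent{\bf Step 2:} Construction of the solution.

Let ${\mathcal K}\subset C(\overline{B_R})$ be the closed convex set of
nonnegative, radial, radially nonincreasing functions $U$ with $U(0)=1$. For
$U\in{\mathcal K}$ put
\[
V=\I_b({\mathbf 1}_{B_R}U^\la),\qquad Z=\I_a({\mathbf 1}_{B_R}V^\sigma),\qquad
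\Psi(U)=\frac{Z+(1-Z(0))_+}{\max\{1,Z(0)\}} .
\]
Riesz potentials of radially nonincreasing functions are radially
nonincreasing. So $\Psi$ is a continuous compact map of ${\mathcal K}$ into
itself, and it has a fixed point $U_R$ by Schauder's theorem. Let $V_R,Z_R$ be
the corresponding functions.

If $Z_R(0)\ge1$, then $Z_R=Z_R(0)U_R$ in $B_R$. Since $\la\sigma\ne1$, suitable
multiples of $Z_R$ and $V_R$ then solve \eqref{ball}, contrary to Step 1. Hence
$U_R=Z_R+\tau_R$ with $\tau_R>0$.

Integrating only over $|y|<|x|$ and using monotonicity, we get
\[
U_R(x)\ge c|x|^aV_R(x)^\sigma,\qquad V_R(x)\ge c|x|^bU_R(x)^\la
\qquad\mbox{for }|x|\le R,
\]
with $c>0$ independent of $R$. Therefore $U_R\le C|x|^{-\gamma_1}$ and
$V_R\le C|x|^{-\gamma_2}$ in $\overline{B_R}$, and $\tau_R\le CR^{-\gamma_1}$.
Since $U_R\le1$ and $\la\gamma_1>b$, we also have $V_R\le V_R(0)\le C$.

By Helly's theorem, $U_R$ and $V_R$ converge pointwise along a sequence
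$R\to\infty$. Because $\sigma\gamma_2>a$ and $\la\gamma_1>b$, dominated
convergence shows that the limits $U,V$ satisfy \eqref{sys} at every point. They
are bounded and radial, and they are positive because $U(0)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimension}]
By \eqref{gamma}, $\la\sigma=(1+a/\gamma_1)(1+b/\gamma_2)$. If $n+2<n_1$, then
$1+a/\gamma_1<\frac{n+2+a}{n+2-a}$, and similarly for $n_2$. So (i) follows from
Theorem \ref{liouville}. Part (ii) is Theorem \ref{existence}. For (iii), note
that
\[
n_1=\frac{2(a+b)}{\la\sigma-1}+a+2b\,\frac{\sigma-1}{\la\sigma-1},\qquad
n_2=\frac{2(a+b)}{\la\sigma-1}+b+2a\,\frac{\la-1}{\la\sigma-1}.
\]
If $\la,\sigma\ge1$, the last fraction in each formula lies in $[0,1]$.
\end{proof}

\section{Proof of Theorems \ref{harmonic} and \ref{exact}}\label{sec-sing}

Let $U,V,r$ be as in Lemma \ref{reduce}. By \eqref{hyp} and Theorem
\ref{gradient}(i),
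\begin{equation}\label{grad}
|\nabla\log U(x)|+|\nabla\log V(x)|\le\frac C{|x|}\qquad\mbox{for }0<|x|<r/2 .
\end{equation}
Hence, for small $s$, the maximum and minimum of $U$ on $s/2\le|x|\le2s$ have
bounded ratio, and the same holds for $V$.

\begin{proof}[Proof of Theorem \ref{harmonic}]
Let $f=-\Delta u\in L^1(B_1(0))$. Since $\kappa U^\la\le f\le U^\la$, for small
$|x|$ we have
\[
|x|^nf(x)\le C\int_{|y-x|<|x|/2}f(y)\,dy\le C .
\]
Split the integral in the representation \eqref{BL} of $u$ at $|y-x|=|x|/2$. On
the inner part use $f\le C|x|^{-n}$, and on the outer part use $f\in L^1$. Both
parts are ${\mathcal O}(|x|^{2-n})$. The proof for $v$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
{\bf Step 1:} Upper bounds.

Restrict the integrals in \eqref{local} to $|y-x|<|x|/2$ and use \eqref{grad}.
For small $|x|$ this gives
\begin{equation}\label{lower}
U(x)\ge c|x|^aV(x)^\sigma,\qquad V(x)\ge c|x|^bU(x)^\la .
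\end{equation}
Since $\la\sigma>1$ and $U,V$ are continuous away from $0$, it follows that
\begin{equation}\label{upper}
U(x)\le C|x|^{-\gamma_1},\qquad V(x)\le C|x|^{-\gamma_2}\qquad
\mbox{for }0<|x|\le1 .
\end{equation}
As $\gamma_1<n-a$ and $\gamma_2<n-b$, Lemma \ref{reduce} shows that $m_u=m_v=0$
and that $h_1,h_2$ are bounded.

If $U$ and $V$ are bounded near $0$, so are $\Delta u$ and $\Delta v$. Then $u$
and $v$ extend to $C^1$ functions by \eqref{BL}. From now on, assume that $U$ and
$V$ are not both bounded.
\medskip

\noindent{\bf Step 2:} Lower bounds.

Let $\ep$ be given by Lemma \ref{removable} with $M=\max\{M_1,M_2\}$, and put
\[
W(s)=s^{\gamma_1}\max_{|x|=s}U(x).
\]
By that lemma, $\limsup_{s\to0}W(s)\ge\ep$. We claim that
$\liminf_{s\to0}W(s)>0$.

Suppose not. Then there are $r_j<s_j\to0$ such that
\[
W(r_j)\to0,\qquad W\le\ep/2\mbox{ on }[r_j,s_j],\qquad W(s_j)=\ep/2 .
\]
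By \eqref{grad}, $\log W$ is a Lipschitz function of $\log s$, so
$r_j/s_j\to0$. Define
\[
U_j(x)=s_j^{\gamma_1}U(s_jx),\qquad V_j(x)=s_j^{\gamma_2}V(s_jx).
\]
By \eqref{upper} and \eqref{grad}, a subsequence converges locally uniformly in
$\R^n\setminus\{0\}$ to functions $U_\infty\le C|x|^{-\gamma_1}$ and
$V_\infty\le C|x|^{-\gamma_2}$. We may also assume that $c_i(s_j\,\cdot)$,
extended by $M_i$ outside its domain, converges weakly-$*$ in $L^\infty$ to some
$\bar c_i$ with $\kappa M_i\le\bar c_i\le M_i$.

The rescaled terms $h_i$ tend to $0$. For each $x\ne0$, the functions
$|x-y|^{a-n}V_j(y)^\sigma{\mathbf 1}_{\{|y|<r/s_j\}}$ converge in $L^1(dy)$, by
\eqref{upper}, \eqref{range} and dominated convergence. The same is true in the
second equation. Passing to the limit in \eqref{local}, we obtain
\begin{equation}\label{limit}
U_\infty=\I_a(\bar c_1V_\infty^\sigma),\qquad
V_\infty=\I_b(\bar c_2U_\infty^\la)\qquad\mbox{in }\R^n\setminus\{0\}.
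\end{equation}
Since $\max_{|x|=1}U_\infty=\ep/2$, both functions are positive. Moreover
$U_\infty\le\frac\ep2|x|^{-\gamma_1}$ for $0<|x|\le1$, and the parts of the
integrals in \eqref{limit} over $|y|>1$ are bounded for $|x|<1$. By Lemma
\ref{removable}, $U_\infty$ and $V_\infty$ are bounded near $0$. They therefore
form a positive locally bounded solution of \eqref{limit} in all of $\R^n$. This
contradicts Theorem \ref{gradient}(ii), and the claim is proved.

The claim, \eqref{grad} and \eqref{lower} give $U\ge c|x|^{-\gamma_1}$ and
$V\ge c|x|^{-\gamma_2}$ near $0$. With \eqref{upper}, we conclude that
$-\Delta u$ is comparable to $|x|^{-\la\gamma_1}$ and $-\Delta v$ to
$|x|^{-\sigma\gamma_2}$ in $B_1(0)\setminus\{0\}$. Both exponents lie in $(2,n)$
by \eqref{range}. Now \eqref{twosided} follows from \eqref{BL}, \eqref{conv} and
$m_u=m_v=0$.
\medskip

\noindent{\bf Step 3:} The second alternative occurs.

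Let $u=A_1|x|^{2-\la\gamma_1}$ and $v=A_2|x|^{2-\sigma\gamma_2}$. By
\eqref{range}, $-\Delta u$ and $-\Delta v$ are positive multiples of
$|x|^{-\la\gamma_1}$ and $|x|^{-\sigma\gamma_2}$. By \eqref{conv} and
\eqref{gamma}, the convolutions $|x|^{-\alpha}*v$ and $|x|^{-\beta}*u$ converge
and are positive multiples of $|x|^{-\gamma_1}$ and $|x|^{-\gamma_2}$. Since
$\la\sigma\ne1$, we can choose $A_1,A_2>0$ so that the upper inequalities in
\eqref{pde} are equalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H. Brezis and P.-L. Lions, A note on isolated singularities for
linear elliptic equations, Mathematical analysis and applications, Part A,
263--266, Adv. in Math. Suppl. Stud. 7a, Academic Press, New York, 1981.

\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, Representation formulae
for solutions to some classes of higher order systems and related Liouville
theorems, Milan J. Math. 76 (2008), 27--67.

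\bibitem{CLO} W. Chen, C. Li and B. Ou, Classification of solutions for an
integral equation, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CY} S.Y. Cheng and S.T. Yau, Differential equations on Riemannian
manifolds and their geometric applications, Comm. Pure Appl. Math. 28 (1975),
333--354.

\bibitem{DQ} W. Dai and G. Qin, Liouville-type theorems for fractional and
higher-order H\'enon--Hardy type equations via the method of scaling spheres,
Int. Math. Res. Not. (2023), 9001--9070.

\bibitem{GT} M. Ghergu and S.D. Taliaferro, Asymptotic behavior at isolated
singularities for solutions of nonlocal semilinear elliptic systems of
inequalities, arXiv:1407.4517.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive
solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981),
525--598.

\bibitem{HWW} J. He, Y. Wang and G. Wei, Gradient estimate for solutions of the
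equation $\Delta_pv+av^q=0$ on a complete Riemannian manifold, Math. Z. 306
(2024).

\bibitem{Le} P. Le, The polyharmonic H\'enon--Lane--Emden conjecture,
arXiv:2611.02448.

\bibitem{LLW} S. Lee, K. Li and J. Wei, A sharp gradient Harnack estimate for the
Lane--Emden system, arXiv:2610.31584.

\bibitem{LM} E. Leite and M. Montenegro, A priori bounds and positive solutions
for non-variational fractional elliptic systems, Differential Integral Equations
30 (2017), 947--974.

\bibitem{LL} A. Li and Y.Y. Li, On some conformally invariant fully nonlinear
equations, II. Liouville, Harnack and Yamabe, Acta Math. 195 (2005), 117--154.

\bibitem{LLZ} K. Li, H. Lu and Z. Zhang, The fractional H\'enon--Lane--Emden
conjecture and some critical nonexistence phenomena, arXiv:2610.22802.

\bibitem{Li} Y.Y. Li, Remark on some conformally invariant integral equations:
the method of moving spheres, J. Eur. Math. Soc. 6 (2004), 153--180.

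\bibitem{Lieb} E.H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and
related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{MW} L. Mei and J. Wei, A proof of the fractional Lane--Emden conjecture,
arXiv:2610.10188.

\bibitem{OAI} OpenAI, The subcritical H\'enon--Lane--Emden conjecture, preprint,
September 2026, github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and
decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic
equations and systems, Duke Math. J. 139 (2007), 555--579.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta
Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{SZ} J. Serrin and H. Zou, Existence of positive solutions of the
Lane--Emden system, Atti Sem. Mat. Fis. Univ. Modena 46 (1998), suppl.,
369--380.

\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional
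power of the Laplace operator, Comm. Pure Appl. Math. 60 (2007), 67--112.

\bibitem{Sou} Ph. Souplet, The proof of the Lane--Emden conjecture in four space
dimensions, Adv. Math. 221 (2009), 1409--1427.

\bibitem{Stein} E.M. Stein, Singular Integrals and Differentiability Properties
of Functions, Princeton University Press, 1970.

\bibitem{Tal} S.D. Taliaferro, Local behavior and global existence of positive
solutions of $au^\lambda\le-\Delta u\le u^\lambda$, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 19 (2002), 889--901.

\end{thebibliography}

\end{document}
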